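\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\st}[1]{\par\bigskip\noindent\textbf{#1}\,:\ }
\newcommand{\pf}{\par\medskip\noindent\textbf{Proof}\,:\ }
\newcommand{\topic}[1]{\par\bigskip\noindent\textit{#1}\par\medskip}
\newcommand{\eop}{\ $\square$\par\bigskip}
\begin{document}

\title{The cost of evaluating interlace polynomials\\ on graphs of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate Courcelle's multivariate interlace polynomial from a clique-width
$k$-expression with $k^{O(1)}2^{k(k+1)/2}$ operations per symbol. For tree-width $k$,
the best known factor $2^{3k^2+O(k)}$ becomes $2^{k^2/2+O(k)}$. If the ratio of the
nullity variable to the rank variable is one of $1,\pm2,\pm4,\dots$, a factor $2^{O(k)}$
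suffices. For every other ratio the exponent $k^2/2$ is optimal, already for the
two-variable interlace polynomial. This holds unconditionally for recursions of
Feferman--Vaught type. At algebraic points it holds for all algorithms, unless the
solutions of CNF formulas with $N$ variables and unbounded clause width can be counted
in time $2^{(1-\varepsilon)N}$ up to a polynomial factor. We also complete the
classification of the algebraic points where the two-variable polynomial is \#P-hard.
\end{abstract}

\section{Introduction}

A graph polynomial that sums over configurations can be evaluated along a decomposition
of the graph, provided that a bounded amount of information about each part is enough.
Logic often shows that such a bound exists. It seldom tells us the right one. In this
article we determine it for the \emph{interlace polynomials}, whose configurations are
induced subgraphs, weighted according to their ranks over GF(2).

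Courcelle [Cou] defined the multivariate polynomial
\[
B(G)=\sum_{A\cap A'=\varnothing}x_Ay_{A'}\,
u^{rk(G\nabla A'[A\cup A'])}\,v^{\nu(G\nabla A'[A\cup A'])}.
\]
Here $A$ and $A'$ are sets of vertices, $x_A=\prod_{a\in A}x_a$, the operation
$\nabla A'$ toggles the loops in $A'$, and $\nu$ is the nullity. It specializes to the
polynomial $Q$ of Aigner and van der Holst [AvH], and to the polynomial
\[
q(G;x,y)=\sum_A(x-1)^{rk(G[A])}(y-1)^{\nu(G[A])}
\]
of Arratia, Bollob\'as and Sorkin [ABS04b]. Courcelle proved that these polynomials are
tractable on graphs of clique-width at most $k$ ([Cou], Theorem 22 and Corollary 31).
His proof goes through monadic second-order logic, and the dependence on $k$ that it
gives is a tower of exponentials. For graphs with $n$ vertices given with a tree
decomposition of width $k$, Bl\"aser and Hoffmann [BH11] evaluate $B$ with
$2^{3k^2+O(k)}n$ operations. We know of no better bound for $B$, and of no earlier
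result showing that the square is needed for either width.

If $u=0$, then $B$ is a weighted independence polynomial, and a factor $2^{O(k)}$ is
routine for both widths. So we assume $u\neq0$. The cost is governed by the ratio
$t=v/u$, which is $(y-1)/(x-1)$ in the case of $q$, and by the set
\[
\Gamma=\{1\}\cup\{\pm2^j\mid j\geq1\}.
\]
Our results are the following ones.

\begin{enumerate}
\item For clique-width and for tree-width, $B$ can be evaluated from a decomposition in
linear time with a factor $2^{k^2/2+O(k)}$. For each $t\in\Gamma$ the factor drops to
$k^{O(1)}|t|^{2k}$. We also treat rank-width (Theorem 4).

\item If $t\notin\Gamma$, every system of recursion rules of the kind used in [Cou]
that evaluates $q$ needs $2^{k^2/2-O(k)}$ auxiliary quantities (Theorem 8). No
hypothesis is involved.

\item At each algebraic point with $t\notin\Gamma$, counting the solutions of a CNF
formula with $N$ variables reduces in polynomial time to evaluating $q$ on graphs of
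path-width and clique-width at most $\sqrt{2N}+O(1)$ (Theorem 10). So any constant
smaller than $1/2$ in the exponent would beat exhaustive search exponentially.

\item At an algebraic point, $q$ is computable in polynomial time if $x=y$ or
$(x,y)\in\{(2,-1),(0,-1)\}$, and is \#P-hard otherwise (Theorem 16).
\end{enumerate}

In the third result the clauses may have any width. This matters, because refutations
of the Exponential Time Hypothesis were announced in 2026. They concern clauses of fixed
width, and the case of unbounded width remains open [MIT].

Several of our tools have predecessors. The states of our algorithm are a canonical
form of the ``scenarios'' of [BH11], and they are isotropic subspaces as in Bouchet's
theory [Bou]. The closest work in method is that of Perles and Weinstein [PW] on minrank
and matrix completion for bounded tree-width. They use the non-symmetric analogue of
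these states and accelerate the joins by subspace transforms, in the line of [BHKK]. Our
Lemma 7 is the symmetric counterpart of their join. Storing the variables of a formula
in a matrix of order $O(\sqrt N)$ is an idea found in [BKN] and [PW]. We have to realize
it at a fixed point of an unweighted polynomial, exactly when $t\notin\Gamma$, and with
essentially no loss of entries. Rank arguments for recursion rules come from the theory
of connection matrices [GKM]. Exceptional values comparable to $\Gamma$ are known for
the cycle partition polynomial [RS], and the integer points of the Tutte plane are
classified with respect to tree-width in [MN].

The sections are: 2. Definitions and basic facts, 3. Evaluation for graphs of bounded
width, 4. The size of recursive definitions, 5. Counting the solutions of a formula,
6. The easy points, 7. Conclusion, 8. References.

\section{Definitions and basic facts}

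We write $\F$ for GF(2). A graph $G$ is a finite set $V$ with a symmetric $V\times V$
matrix $M$ over $\F$, whose diagonal records the loops. Rank and nullity refer to $M$.
We let $n=|V|$ and $0^0=1$.

In a \emph{weighted graph}, each vertex $a$ carries three complex numbers
$(\alpha_a,\beta_a,\beta'_a)$, and we let
\[
Z(G;t)=\sum_{A\cap A'=\varnothing}\alpha_{V-A-A'}\,\beta_A\,\beta'_{A'}\;
t^{\nu(G\nabla A'[A\cup A'])}.
\]
The weights $(1,ux_a,uy_a)$ with $t=v/u$ give $B(G)$. The weights $(1,\gamma,0)$ give
$q(G;x,y)$, where, throughout the article,
\[
\gamma=x-1,\qquad t=(y-1)/(x-1).
\]

\topic{Quadratic spaces}

A \emph{quadratic space} is a finite vector space $W$ over $\F$ with a quadratic form
$\theta$ whose polar form $\langle z,z'\rangle=\theta(z+z')+\theta(z)+\theta(z')$ is
nondegenerate. We let
\[
\chi(z)=(-1)^{\theta(z)},\qquad
\psi(z,z')=(-1)^{\langle z,z'\rangle}=\chi(z+z')\chi(z)\chi(z').
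\]
The \emph{Gauss sum} $\sum_z\chi(z)$ is multiplicative over orthogonal sums. Every
quadratic space is an orthogonal sum of planes. A plane has Gauss sum $2$, unless it is
\emph{anisotropic} (that is, $\theta=1$ on its three nonzero vectors), in which case it
has Gauss sum $-2$. Hence \emph{$\Gamma$ is the set of Gauss sums of quadratic spaces}.

Let $W$ have Gauss sum $t$, so that $|W|=t^2$. We write $\int_z$ for
$t^{-1}\sum_{z\in W}$, and $\int$ if this is done for all variables. We let
$\delta(0)=t$ and $\delta(z)=0$ for $z\neq0$. Then
\begin{equation}\label{ft}
\int_z\delta(z)\psi(z,s)=1,\qquad\int_z\psi(z,s)=\delta(s),\qquad
\int_z\chi(z)\psi(z,s)=\chi(s).
\end{equation}

Let $\Sym_h$ be the space of symmetric $h\times h$ matrices over $\F$. It is spanned by
the matrices $ss^T$. For a quadratic form $\eta(\xi)=\sum_{i\leq j}\eta_{ij}\xi_i\xi_j$
on $\F^h$ we let $[M,\eta]=\sum_{i\leq j}M_{ij}\eta_{ij}$. This is a perfect pairing,
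and $[ss^T,\eta]=\eta(s)$. The next lemma is a classical computation of Gauss sums. See
[RP] for a related spectral reading of interlace polynomials.

\st{Lemma 1} If $W$ has Gauss sum $t$ and $M\in\Sym_h$, then
\[
t^{\nu(M)}=t^{-h}\sum_\sigma(-1)^{[M,\theta\circ\sigma]},
\]
where $\sigma$ ranges over the linear maps from $\F^h$ to $W$.

\pf We have $[PMP^T,\theta\circ\sigma]=[M,\theta\circ\sigma P]$, as one checks for
$M=ss^T$. So both sides are invariant under congruence. They are also multiplicative
over direct sums. Every $M$ is congruent to a direct sum of blocks $(0)$, $(1)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For these blocks the
right-hand side is $t$, $1$ and $1$ respectively.\eop

\st{Corollary 2} If $W$ has Gauss sum $t$, then
\begin{equation}\label{spin}
Z(G;t)=\int\prod_{a\in V}f_a(z_a)\prod_{ab}\psi(z_a,z_b),
\end{equation}
where $ab$ ranges over the edges that are not loops. Here
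$f_a=\alpha_a\delta+\beta_a+\beta'_a\chi$ if $a$ has no loop, and $f_a$ is $\chi$ times
this function if $a$ has a loop.

\pf Expand the first product. The term $\alpha_a\delta$ sets $z_a=0$ and removes $a$.
Apply Lemma 1 to the remaining vertices, the $z_a$ being the images under $\sigma$ of
the unit vectors.\eop

We will use (\ref{spin}) for an algorithm when $t\in\Gamma$. We will also use it to
prove identities for all $t$, since a polynomial that vanishes on infinitely many
elements of $\Gamma$ is zero.

\topic{Removing loops}

Let $d$ be the diagonal of $M$. We let $G^\circ$ be the loop-free graph with matrix
$M+dd^T$. We let $G^+$ be $G^\circ$ with one more vertex, without loop, adjacent to the
vertices that are looped in $G$.

\st{Lemma 3} If $\gamma\neq0$, then
$(1+t)\,q(G)=q(G^\circ)+\gamma^{-1}(q(G^+)-q(G^\circ))$.

\pf Fix $A\subseteq V$. Let $P=(M+dd^T)[A]$, let $d_A$ be the restriction of $d$, and let
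$P_i=\left(\begin{smallmatrix}P&d_A\\d_A^T&i\end{smallmatrix}\right)$ for $i\in\F$.
Eliminating the last row and column gives $\nu(P_1)=\nu(M[A])$. If $d_A=Pz$ for some
$z$, then $z^Td_A=0$ because $P$ has zero diagonal, so $\nu(P_1)=\nu(P)$ and
$\nu(P_0)=\nu(P)+1$. Otherwise $\nu(P_0)=\nu(P_1)=\nu(P)-1$. In both cases
$t^{\nu(P)}+t^{\nu(P_0)}=(1+t)t^{\nu(M[A])}$. Multiply by $\gamma^{|A|}$ and sum.\eop

\section{Evaluation for graphs of bounded width}

A \emph{$k$-expression} builds a graph whose vertices have labels in $\{1,\dots,k\}$.
It starts from single vertices, looped or not. It uses the disjoint union $\oplus$, the
relabellings $ren_{i\to j}$, and the operations $add_{i,j}$ for $i\neq j$, which make
all vertices labelled $i$ adjacent to all vertices labelled $j$. The \emph{clique-width}
is the least possible $k$. As in [Cou] and [BH11], an arithmetic operation has unit cost
in this section.

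\st{Theorem 4} The value of $B(G)$ at any point with $u\neq0$ can be computed:

(1) from a $k$-expression $E$, with $k^{O(1)}2^{k(k+1)/2}|E|$ operations;

(2) from a tree decomposition of width $k$ with $O(n)$ bags, with $2^{k^2/2+O(k)}n$
operations;

(3) from a rank decomposition of width $k$, with $k^{O(1)}2^{k(k+1)}n+n^{O(1)}$
operations.

\noindent If $v/u$ is a fixed element $t$ of $\Gamma$, the factors depending on $k$ can
be replaced by $k^{O(1)}|t|^{2k}$ in (1) and (2), and by $k^{O(1)}|t|^{4k}$ in (3).

\subsection{Linear expressions}

We treat the three widths together, with operations of the kind introduced by Courcelle
and Kant\'e [CK]. A \emph{coloured graph} of dimension $k$ is a pair $(M,L)$, where $L$
is a $k\times V$ matrix over $\F$. Its columns are the \emph{colours} of the vertices.
A \emph{linear expression} starts from coloured graphs with at most one vertex and uses:

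(i) the disjoint union $\oplus$ of two coloured graphs of the same dimension;

(ii) $rec_R(M,L)=(M,RL)$, for a matrix $R$ with $k$ columns;

(iii) $tog_C(M,L)=(M+L^TCL,L)$, for $C\in\Sym_k$ with zero diagonal.

\noindent Its dimension is the largest one that occurs in it. These operations commute
with deleting vertices and with toggling loops. We denote the unit vectors by $\ee_i$,
and we let $C_{ij}=\ee_i\ee_j^T+\ee_j\ee_i^T$.

A $k$-expression is \emph{irredundant} if no pair of vertices is joined by two
occurrences of $add$.

\st{Lemma 5} (1) A $k$-expression $E$ can be made irredundant in time $k^{O(1)}|E|$. It
is then, symbol by symbol, a linear expression of dimension $k$.

(2) A tree decomposition of width $k$ with $O(n)$ bags yields in time $k^{O(1)}n$ a
linear expression of dimension $k+2$.

(3) A rank decomposition of width $k$ yields in polynomial time a construction of $G$ by
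$n-1$ binary operations on coloured graphs of dimension $k$. Each of them is composed of
$O(1)$ operations (i)--(iii) of dimension at most $2k$.

\pf (1) The first assertion is standard [CO]. Delete an occurrence of $add_{i,j}$ if a
higher occurrence joins the images of $i$ and $j$ under the relabellings between them.
This takes one top-down pass that maintains a set of pairs of labels. Each edge is then
created only by the highest occurrence that created it before. Now represent label $i$
by colour $\ee_i$. Then $add_{i,j}$ acts as $tog_{C_{ij}}$, and a relabelling is a
recolouring.

(2) Make the decomposition nice, with empty root and leaves. Give each vertex $a$ a
number $\kappa(a)\in\{1,\dots,k+1\}$, injectively on each bag. At each node we construct
the subgraph induced by the vertices already forgotten. The colour of such a vertex is
the sum of the $\ee_{\kappa(b)}$ over its neighbours $b$ in the bag. Introducing a
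vertex changes nothing, and a join is a disjoint union. To forget $a$, add it with its
required colour plus $\ee_{k+2}$, apply $tog_C$ with $C=C_{\kappa(a),k+2}$, and set the
coordinates $\kappa(a)$ and $k+2$ of all colours to zero.

(3) A rank decomposition of width $k$ gives a rooted binary tree with set of leaves $V$,
such that $M[V-X,X]$ has rank at most $k$ for the set $X$ of leaves below any node.
Choose a $k\times X$ matrix $L_X$ with the same row space as $M[V-X,X]$. If the children
have sets $X_1$ and $X_2$, then $M[X_1,X_2]=L_{X_1}^TPL_{X_2}$ and
$L_X=(R_1L_{X_1}\mid R_2L_{X_2})$ for some $P,R_1,R_2$, found by Gaussian elimination.
Put the two colourings on disjoint coordinates, take the union, toggle with
$\left(\begin{smallmatrix}0&P\\P^T&0\end{smallmatrix}\right)$, and recolour with
$(R_1\mid R_2)$.\eop

\subsection{States}

A \emph{state} of dimension $k$ is a pair $(U,\varphi)$, where $U$ is a subspace of
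$\F^k$ and $\varphi$ belongs to the space $\Sym(U)$ of symmetric bilinear forms on $U$.
There are at most $4\cdot2^{c(k-c)}$ subspaces of codimension $c$. So the number of
states with $\codim U=c$ is at most
\begin{equation}\label{count}
4\cdot2^{c(k-c)+(k-c)(k-c+1)/2}=4\cdot2^{k(k+1)/2-c(c+1)/2},
\end{equation}
and there are fewer than $8\cdot2^{k(k+1)/2}$ states in all.

The state of a coloured graph $(M,L)$ is defined by
\[
U=\{r\mid L^Tr\in\operatorname{im}M\},\qquad
\varphi(r,r')=z^TMz'\quad\text{if }Mz=L^Tr\text{ and }Mz'=L^Tr'.
\]
The form is well defined because $z^TMz'=(Lz)\cdot r'=(Lz')\cdot r$. The \emph{excess}
of $(M,L)$ is $e=\dim(\ker M\cap\ker L)$. Since $\operatorname{im}M=(\ker M)^\perp$, we
have
\begin{equation}\label{null}
U^\perp=L(\ker M),\qquad\nu(M)=e+\codim U.
\end{equation}

\st{Lemma 6} (1) For $rec_R$ and $tog_C$, the new state and the increase of the excess
depend only on the old state. They are computable in time polynomial in the dimensions,
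and the increase is nonnegative.

(2) The union of two coloured graphs with states $(U_i,\varphi_i)$ and excesses $e_i$
has state $(U,\varphi_1|_U+\varphi_2|_U)$, where $U=U_1\cap U_2$. Its excess is
\[
e_1+e_2+\codim U_1+\codim U_2-\codim U.
\]

\pf (1) Let $\Lambda=\{(Lz,r)\mid Mz=L^Tr\}$. It is contained in the set
\[
\{(p,r)\mid r\in U\text{ and }p\cdot r'=\varphi(r,r')\text{ for all }r'\in U\}.
\]
In both sets, the vectors $p$ paired with a given $r\in U$ form a coset of $U^\perp$.
So the two sets are equal, and $\Lambda$ and $(U,\varphi)$ can be computed from one
another by linear algebra.

The operation $tog_C$ turns $\Lambda$ into $\{(p,r+Cp)\mid(p,r)\in\Lambda\}$ and
preserves $e$. The operation $rec_R$ turns $\Lambda$ into
$\{(Rp,r)\mid(p,R^Tr)\in\Lambda\}$. By (\ref{null}), it increases $e$ by
$\dim(U^\perp\cap\ker R)$.

(2) The state is read off from the definition. Nullities add, so (\ref{null}) gives the
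excess.\eop

\subsection{Computing the tables}

A \emph{table} is a complex function on the states of dimension $k$. We let
$T_1\star T_2$ be the convolution of two tables with respect to the product of states
described in Lemma 6(2).

\st{Lemma 7} One can compute $T_1\star T_2$ with $k^{O(1)}2^{k(k+1)/2}$ operations.

\pf For a character $\xi$ of the group $\Sym(U)$ and for $U'\supseteq U$, let
$\xi^{U'}$ be the character $\varphi\mapsto\xi(\varphi|_U)$ of $\Sym(U')$. We define
\[
\widetilde T(U,\xi)=\sum_\varphi\xi(\varphi)T(U,\varphi),\qquad
T^*(U,\xi)=\sum_{U'\supseteq U}\widetilde T(U',\xi^{U'}).
\]
The map sending $(U',\varphi)$ to $\xi(\varphi|_U)$ if $U'\supseteq U$, and to $0$
otherwise, is multiplicative on states. Hence $(T_1\star T_2)^*$ is the pointwise
product of $T_1^*$ and $T_2^*$.

We pass between $T$ and $\widetilde T$ by one fast Walsh--Hadamard transform for each
$U$. To pass between $\widetilde T$ and $T^*$, let $(\Delta f)(U,\xi)$ be the sum of
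$f(U',\xi^{U'})$ over the spaces $U'\supset U$ with $\dim(U'/U)=1$. A space of dimension
$j$ has $\prod_{i=1}^j(2^i-1)$ complete flags. Therefore
\[
T^*=P(\Delta)\widetilde T,\qquad\text{where}\quad
P(X)=\sum_{j=0}^kX^j\Big/\prod_{i=1}^j(2^i-1).
\]
Since $\Delta^{k+1}=0$ and $P(0)=1$, the inverse of $P(\Delta)$ is also a polynomial in
$\Delta$ of degree at most $k$, obtained by inverting a power series. So $O(k)$
applications of $\Delta$ suffice.

An entry of $\Delta f$ with $\codim U=c$ is a sum of $2^c-1$ terms. By (\ref{count}),
the total number of terms is $O(2^{k(k+1)/2})$. We represent subspaces by reduced
echelon bases, so that each term is located in time $k^{O(1)}$.\eop

\st{Proof of Theorem 4} We compute $Z(G;t)$ along the expression given by Lemma 5. For
a subexpression with value $H$, a configuration $(A,A')$ defines a coloured graph
$H\nabla A'[A\cup A']$. Let $T_H(U,\varphi)$ be the sum of the terms
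$\alpha_{V_H-A-A'}\beta_A\beta'_{A'}t^e$ over the configurations with state
$(U,\varphi)$, where $e$ is the excess. By (\ref{null}),
\[
Z(G;t)=\sum_{(U,\varphi)}t^{\codim U}\,T_G(U,\varphi).
\]
By Lemma 6(1), a unary operation costs $k^{O(1)}$ per state. For a union, let $T^{(c)}$
denote the part of a table $T$ supported in codimension $c$. Lemma 6(2) gives
\[
T_{H_1\oplus H_2}(U,\varphi)=\sum_{c_1+c_2\geq\codim U}t^{c_1+c_2-\codim U}\,
\bigl(T^{(c_1)}_{H_1}\star T^{(c_2)}_{H_2}\bigr)(U,\varphi).
\]
This takes $(k+1)^2$ uses of Lemma 7, and we obtain (1) and (2). We never divide by $t$,
so $t=0$ is allowed. For (3), we keep tables of dimension $k$ only. We perform each
binary operation of Lemma 5(3) by applying Lemma 6 to each of the $O(2^{k(k+1)})$ pairs
of states.

Now let $t$ be the Gauss sum of $W$. We split the sum (\ref{spin}) according to the
tuple $(s_1,\dots,s_k)\in W^k$, where $s_i=\sum_aL_{ia}z_a$. This gives $|t|^{2k}$
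partial sums. The operation $rec_R$ pushes them forward along a linear map. A union is a
convolution in the group $W^k$, done by the fast Walsh--Hadamard transform. Finally,
since $\langle z,z\rangle=0$, we have
\[
\langle s_i,s_j\rangle=\sum_{a<b}(L_{ia}L_{jb}+L_{ib}L_{ja})\langle z_a,z_b\rangle .
\]
So $tog_C$ multiplies the partial sum of index $(s_1,\dots,s_k)$ by
$\prod_{i<j}\psi(s_i,s_j)^{C(i,j)}$. The three bounds follow from the dimensions $k$,
$k+2$ and $2k$ of Lemma 5.\eop

\noindent\textbf{Remark}\,: By interpolation, the full polynomials $Q(G)$ and $q(G)$
are obtained from $n+1$ and $(n+1)^2$ evaluations. The $d$-truncations in Theorem 22 of
[Cou] need no assumption on width. They involve only the $O(n^d)$ configurations with
$|A\cup A'|\leq d$, which can be listed.

\section{The size of recursive definitions}

Corollary 27 of [Cou] computes a finite family of auxiliary polynomials by rules that
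are linear for the unary operations and bilinear for $\oplus$. We ask how small such a
family can be once the point $(x,y)$ is fixed.

A \emph{recursion of size $D$} maps each irredundant $k$-expression $E$ to a vector
$\Phi(E)\in\C^D$, in such a way that:

(i) each unary operation acts on these vectors by a linear map;

(ii) $\oplus$ acts by a bilinear map;

(iii) $q(G;x,y)$ is a fixed linear form in $\Phi(E)$, where $G$ is the value of $E$.

\noindent We let $D_k(x,y)$ be the least size of a recursion.

\st{Theorem 8} Let $x,y\in\C$ with $x\neq1$, and let $k\geq4$. If $t\in\Gamma$, then
$D_k(x,y)\leq|t|^{2k}$. If $t\notin\Gamma$, then
\[
\tfrac13\,2^{(k-2)(k-3)/2}-1\;\leq\;D_k(x,y)\;\leq\;8\cdot2^{k(k+1)/2}.
\]

We need some Fourier coefficients of the function $t^{\nu(M)}$. Such transforms belong
to the theory of association schemes of forms [Sch]. Here Lemma 1 gives directly what we
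want.

\st{Lemma 9} Let $h=2m\geq2$ and $t\notin\Gamma$. The matrix
$(t^{\nu(M+M')})_{M,M'\in\Sym_h}$ has rank at least $\frac13\,2^{h(h+1)/2}$.

\pf The characters of $\Sym_h$ are eigenvectors of this matrix. The eigenvalue
associated with a quadratic form $\eta$ is
\[
p_\eta(t)=\sum_M(-1)^{[M,\eta]}\,t^{\nu(M)},
\]
a monic polynomial of degree $2m$. By Lemma 1, if $W$ has Gauss sum $\tau$, then
$p_\eta(\tau)$ is $2^{h(h+1)/2}\tau^{-h}$ times the number of linear maps
$\sigma:\F^h\to W$ such that $\theta\circ\sigma=\eta$.

Let the polar form of $\eta$ be nondegenerate, and let $g=\pm2^m$ be the Gauss sum of
$\eta$. Then each such $\sigma$ is an injective isometry. There is none if $|\tau|<2^m$,
and none if $\tau=-g$. This gives the $2m$ distinct roots
$1,\pm2,\dots,\pm2^{m-1},-g$ of $p_\eta$. There are no others, so $p_\eta(t)\neq0$.

The proportion of such forms $\eta$ is the proportion of nonsingular matrices among the
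alternating matrices of order $2m$. It is $\prod_{i=1}^m(1-2^{1-2i})>\frac13$.\eop

\st{Proof of Theorem 8} The tables in the proof of Theorem 4 give the two upper bounds.

Let $t\notin\Gamma$, let $\Phi$ be a recursion of size $D$, and let $h$ be the even
number among $k-3$ and $k-2$. For $M\in\Sym_h$ and $A\subseteq\{1,\dots,h\}$, let
$G_{M,A}$ be the graph with matrix $M[A]$ in which vertex $i$ has label $i$. If
$A\neq\varnothing$, it has an irredundant expression $E_{M,A}$.

For $S\subseteq\F^h$, let $G_{M,A,S}$ be obtained by adding, for each $s\in S$, a looped
vertex adjacent to the vertices $i\in A$ with $s_i=1$. Each new vertex is created with
label $k-1$, joined to the appropriate labels, and relabelled $k$. These operations
depend only on $S$. So, for $A\neq\varnothing$, the value $q(G_{M,A,S})$ is a linear
form in $\Phi(E_{M,A})$, and this form depends only on $S$.

For each $M'\in\Sym_h$, choose $S$ such that $M'=\sum_{s\in S}ss^T$. Inclusion and
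exclusion isolate the term of $q$ in which all vertices are present. Eliminating the new
looped vertices from the matrix then gives
\[
\sum_A\sum_{S'\subseteq S}(-1)^{h-|A|+|S-S'|}\,q(G_{M,A,S'})
=\gamma^{h+|S|}\,t^{\nu(M+M')}.
\]
As a matrix indexed by $(M,M')$, the sum of the terms with $A\neq\varnothing$ has rank
at most $D$. The other terms do not depend on $M$. Since $\gamma\neq0$, the matrix of
Lemma 9 has rank at most $D+1$.\eop

\section{Counting the solutions of a formula}

We now consider arbitrary algorithms, and time is measured in bit operations. A
\emph{formula} $F$ is built from Boolean variables with $\wedge,\vee,\neg$. We denote its
length by $|F|$ and its number of satisfying assignments by $\#F$.

\st{Theorem 10} Let $x\neq1$ and $y$ be fixed algebraic numbers with $t\notin\Gamma$.
For a formula $F$ with $N$ variables, one can compute $\#F$ in polynomial time from
values $q(G;x,y)$, where each graph $G$ comes with a $k$-expression and a path
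decomposition of width at most $k$. Here
\[
k=\sqrt{2N}+O(1)\ \text{ if $F$ is in CNF},\qquad
k=\sqrt{2N}+O(\log|F|)\ \text{ in general}.
\]
If $t\neq-1$, the assertion about $k$-expressions also holds with loop-free graphs.

\st{Corollary 11} Consider the evaluation of $q$ at such a point, for graphs given with
a $k$-expression, or with a tree decomposition of width $k$.

(1) An algorithm with time $2^{ck^2}n^{O(1)}$ yields one that computes $\#F$ for all CNF
formulas in time $2^{2cN+O(\sqrt N)}|F|^{O(1)}$.

(2) For $0<\varepsilon<1$, an algorithm with time $2^{O(k^{2-\varepsilon})}n^{O(1)}$
yields one with time $2^{O(N^{1-\varepsilon/2})}|F|^{O(1)}$.

\bigskip

The corollary is immediate from the theorem. By (1), a constant $c<1/2$ would refute the
hypothesis of [CDL+] that CNF satisfiability has no algorithm with time
$2^{(1-\varepsilon)N}|F|^{O(1)}$. An algorithm as in (2) would refute the counting form
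of the Satisfiability Hypothesis of Stearns and Hunt, which excludes time
$O(2^{|F|^{1-\varepsilon}})$. Both hypotheses are open; see [MIT].

The idea of the proof is to read the variables of $F$ in the products
$\langle c_j,c_l\rangle$ of about $\sqrt{2N}$ vectors $c_j$ of a quadratic space. We
argue first with $t\in\Gamma$, where this space exists, and then we transfer the
resulting identity to the given value of $t$.

\subsection{Networks}

A \emph{network} is an integral, over finitely many variables ranging in $W$, of a
product of factors $\alpha+\beta\delta(s)$ and $\alpha+\beta\chi(s)$, where each $s$ is a
sum of variables. We associate with it a weighted graph. A variable becomes a vertex
without loop, with weights $(0,1,0)$. A factor becomes a vertex with weights
$(\alpha,\beta,0)$, adjacent to the variables that occur an odd number of times in $s$.
This vertex is looped if the factor is of the second kind. By (\ref{ft}) and
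(\ref{spin}), the value of the network is $Z(G;t)$.

We need factors that depend on $\langle s,s'\rangle$. For a rational number
$\lambda\notin\{0,-1\}$, let $w$ and $d$ satisfy
\begin{equation}\label{cubic}
\lambda w^3=t+3w,\qquad d=(\lambda+1)w^3+tw^2.
\end{equation}
We define, with a new variable $z$ for each use,
\begin{align*}
J_\lambda(s,s')={}&\bigl(d-w^2\delta(s)\bigr)\bigl(d-w^2\delta(s+s')\bigr)\\
&\times\int_z\bigl(1+w\chi(z)\bigr)\bigl(1+w\chi(z+s)\bigr)\bigl(1+w\chi(z+s')\bigr).
\end{align*}

\st{Lemma 12} (1) If $s,s'\in W$ and $s'\neq0$, then
$J_\lambda(s,s')=d^2w^3\,(\lambda+\psi(s,s'))$.

(2) For every $t\in\C$, the equations (\ref{cubic}) have a solution with $dw\neq0$.

\pf (1) We have $\int_z1=t$, $\int_z\chi(z+s)=1$ and
$\int_z\chi(z+s)\chi(z+s')=\delta(s+s')$. Moreover
$\chi(z)\chi(z+s)\chi(z+s')=\chi(z+s+s')\psi(s,s')$. So the integral equals
\[
w^3(\lambda+\psi(s,s'))+w^2\bigl(\delta(s)+\delta(s')+\delta(s+s')\bigr).
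\]
This gives the result if $s\notin\{0,s'\}$. Otherwise $\psi(s,s')=1$, the integral equals
$d$, and the two factors in front of it are $d$ and $(\lambda+1)w^3$ in some order.

(2) We need a root $w$ different from $0$ and from $-t/(\lambda+1)$. If $t=0$, take
$w^2=3/\lambda$. Otherwise the three roots are nonzero and have sum $0$, so they are not
all equal.\eop

We will use $\lambda=1$, $-3$ and $255/257$, with one choice of $w$ for each, and we
write $K$ for $J_1$. Up to a constant, $K(s,s')$ expresses that $\langle s,s'\rangle=0$,
provided $s'\neq0$. In the computations below we leave out the factor $d^2w^3$ of each
occurrence of $J_\lambda$. We restore these factors in (\ref{main}).

\subsection{Encoding a formula}

We take \emph{central variables} $c_1,\dots,c_{2m}$, and we let $X_i$ be the span of
$c_1,\dots,c_{2i}$. Let $R$ be the product of the following factors:

\medskip

(a) $(1-\chi(c_1))(1-\chi(c_2))(1-\chi(c_1+c_2))$;

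(b) $K(c_j,c_1)$, for $3\leq j\leq2m$;

(c) $\int_z\chi(z)\,K(z+c_1,s+c_2)\prod_{j\leq2i}K(z,c_j)$, for $1\leq i<m$ and for each
$s$ among $c_{2i+1}$, $c_{2i+2}$, $c_{2i+1}+c_{2i+2}$.

\medskip

The \emph{central bits} are the $b_{jl}=\langle c_j,c_l\rangle$ with $j\geq2$ and
$\lceil j/2\rceil<\lceil l/2\rceil$. There are $2(m-1)^2$ of them. We let
\[
\Pi_m(t)=\prod_{i=0}^{m-1}\bigl(t-(-2)^i\bigr)\bigl(t-2(-2)^i\bigr).
\]
All roots of $\Pi_m$ are in $\Gamma$.

\st{Lemma 13} (1) If $R\neq0$, then each $X_i$ is a quadratic space with basis
$c_1,\dots,c_{2i}$ and Gauss sum $(-2)^i$.

(2) For every function $g$ of the central bits,
\[
\int R\cdot g=\rho_m\,\Pi_m(t)\sum_bg(b),
\]
where $b$ ranges over all their assignments. Up to sign, $\rho_m$ is an explicit power
of $2$ that depends only on $m$.

\pf (1) Factor (a) is nonzero exactly if $c_1,c_2$ is a basis of an anisotropic plane.
Then $\langle c_1,c_2\rangle=1$. Since $c_1\neq0$, the factors (b) force
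$\langle c_j,c_1\rangle=0$ for $j\geq3$.

Assume the assertion for $X_i$. Then $W=X_i\oplus X_i^\perp$, and $X_i^\perp$ has Gauss
sum $\tau=t/(-2)^i$. Let $\pi$ be the projection on $X_i^\perp$. For every $s\in W$,
\begin{equation}\label{proj}
\int_z\chi(z)\psi(z,s)\prod_{j\leq2i}K(z,c_j)
=\frac{4^i}{t}\sum_{z\in X_i^\perp}\chi(z)\psi(z,\pi s)=(-2)^i\chi(\pi s).
\end{equation}
In (c) we have $s+c_2\neq0$, because $\langle s+c_2,c_1\rangle=1$. So Lemma 12 applies,
and $K(z+c_1,s+c_2)=1-\psi(z,s)$ for $z\in X_i^\perp$. By (\ref{proj}), factor (c) equals
$(-2)^i(1-\chi(\pi s))$. Hence the three factors (c) of index $i$ force
$p=\pi c_{2i+1}$ and $p'=\pi c_{2i+2}$ to be a basis of an anisotropic plane. This proves
the assertion for $X_{i+1}$.

(2) A vector of $W$ is specified, freely and uniquely, by its products with
$c_1,\dots,c_{2i}$ and by its projection on $X_i^\perp$. For $c_{2i+1}$ and $c_{2i+2}$,
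the products with $c_1$ are fixed by (b), and the other products are central bits. The
projections contribute, apart from the factor $(-2)^{3i}$,
\begin{align*}
t^{-2}\sum_{p,p'\in X_i^\perp}&(1-\chi(p))(1-\chi(p'))(1-\chi(p+p'))\\
&=t^{-2}(\tau^4-3\tau^3+3\tau^2-\tau^2)
=16^{-i}\bigl(t-(-2)^i\bigr)\bigl(t-2(-2)^i\bigr).
\end{align*}
This does not depend on the central bits. We integrate the pairs of central variables
from the last one to the first one, for which the same formula holds with $i=0$.\eop

\st{Proposition 14} Let $\gamma\neq0$ and $t\notin\Gamma$ be fixed algebraic numbers.
From a formula $F$ with $N$ variables one can construct in polynomial time a weighted
graph $G$, a set $C$ of at most $\sqrt{2N}+4$ vertices, a path decomposition of $G-C$
and a number $\rho\neq0$ such that:

(1) $Z(G;t)=\rho\cdot\#F$;

(2) the vertices of $C$ have weights $(1,\gamma,0)$, and the others have weights
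$(\alpha,\beta,0)$ from a finite list of algebraic triples that does not depend on $F$;

(3) the decomposition has width $O(\log|F|)$, and width $O(1)$ if $F$ is in CNF.

\pf Let $m=\lceil\sqrt{N/2}\,\rceil+1$. We identify the variables of $F$ with $N$ of the
central bits. We write $F$ as a tree whose nodes have at most two children, and we
introduce an \emph{auxiliary bit} $\xi$ for each node. Each inner node is related to its
children by $O(1)$ clauses of three literals, repetitions being allowed. One more clause
says that the root is true. The bit of a leaf must be equal to the corresponding central
bit. A satisfying assignment of $F$ extends in exactly one way to a solution of these
constraints, and the other assignments do not extend. Finally, we give each clause one
more auxiliary bit of its own.

\medskip

\emph{The network.} We start from $R$. By Lemma 13(1) we may assume that the $c_j$ form
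a basis of a quadratic space $X_m$. So all second arguments of the $J_\lambda$ below are
nonzero. For each auxiliary bit $\xi$ we take a variable $z_\xi$ and the factor

\medskip

(d) $\int_z\chi(z+z_\xi)\chi(z_\xi)\prod_{j\leq2m}K(z,c_j)$.

\medskip

\noindent By (\ref{proj}) it equals $(-2)^m\chi(\pi z_\xi)$, where $\pi$ is the
projection on $X_m^\perp$. No other factor will depend on $\pi z_\xi$, and
$t^{-1}(-2)^m\sum_{p\in X_m^\perp}\chi(p)=1$. So integrating over $z_\xi$ amounts to
summing freely over the $2m$ bits $\langle z_\xi,c_j\rangle$. The value of $\xi$ is
defined as $\langle z_\xi,c_1\rangle$.

For a leaf $\xi$ that must be equal to $b_{jl}$ we take

\medskip

(e) $K(z_\xi+c_l,c_j)\,K(z_\xi,c_1+c_j)$.

\medskip

\noindent This forces $b_{jl}=\langle z_\xi,c_j\rangle=\langle z_\xi,c_1\rangle$.

We represent the literal $\xi$ by the sum $z_\xi$, and its negation by $z_\xi+c_2$. For
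a clause, let $s_1,s_2,s_3$ represent its literals, let $s_4$ represent its own bit, and
let $\ell_i=\langle s_i,c_1\rangle$. We take

\medskip

(f) $J_{255/257}(s_4,c_1)\prod_{\varnothing\neq I\subseteq\{1,2,3,4\}}
J_{-3}\bigl(\sum_{i\in I}s_i,\,c_1\bigr)$.

\medskip

\noindent A factor $J_{-3}$ is $-2$ or $-4$ according as $\sum_{i\in I}\ell_i$ is $0$ or
$1$ in $\F$. If some $\ell_i$ is $1$, exactly eight of these sums are $1$. So, up to a
constant, the product over $I$ is $1$ if all $\ell_i$ are $0$, and is $256$ otherwise. Up
to the constant $2/257$, the first factor is $256$ if $\ell_4=0$, and is $-1$ if
$\ell_4=1$. The sum over $\ell_4$ is thus $0$ if the clause is false, and $256\cdot255$
if it is true.

The bits not mentioned so far are unconstrained, and contribute a known power of $2$.
Let $G$ be the graph of the network and $C$ the set of central variables. We give the
vertices of $C$ the weights $(1,\gamma,0)$ instead of $(0,1,0)$. This multiplies the
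value by $\gamma^{2m}$, because $R=0$ if some $c_j$ is zero. Lemma 13(2) now gives
\begin{equation}\label{main}
Z(G;t)=\rho'\,\gamma^{2m}\,\Pi_m(t)\prod_\lambda(d_\lambda^2w_\lambda^3)^{n_\lambda}
\cdot\#F.
\end{equation}
Here $n_\lambda$ is the number of occurrences of $J_\lambda$, and $\rho'$ is the product
of the constants met above. It is a nonzero rational number, independent of $t$ and
computable in polynomial time.

\medskip

\emph{Transfer to every $t$.} We have proved (\ref{main}) for $t\in\Gamma$ and for every
choice of roots $w_\lambda$. With $\gamma$ fixed, the difference of its two sides is a
polynomial in $t$ and the three $w_\lambda$. Reduce it modulo the three cubic equations
(\ref{cubic}), so that it has degree at most $2$ in each $w_\lambda$. For all large
$t\in\Gamma$, each cubic has three distinct roots, and the reduced polynomial vanishes on
the resulting $3\times3\times3$ grid. So its coefficients, which are polynomials in $t$,
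have infinitely many roots and are zero.

Hence (\ref{main}) holds for every $t\in\C$ and all solutions of (\ref{cubic}). For the
given $t$, we choose the solutions of Lemma 12(2). Since $\Pi_m(t)\neq0$, we obtain (1)
and (2).

\medskip

\emph{The width.} By repeatedly removing a centroid, we get a path decomposition of the
tree of $F$ of width $O(\log|F|)$. If $F$ is in CNF, we write the conjunction and each
disjunction as a chain, and we get width $O(1)$. Add to each bag the children of its
nodes, and replace each node $\xi$ by $z_\xi$.

The remaining vertices of $G-C$ fall into pieces, one for each factor (a)--(f), where the
private variable of a clause and its factor (d) are put in the piece of (f). The
neighbours of a piece in $G-C$ lie in a single bag. After deleting a bounded number of
its vertices, a piece has components of bounded size. So we can insert the pieces one
after the other, and the width increases by $O(1)$.\eop

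\subsection{Removing the weights}

The next lemma uses twins and pendant vertices, as do the reductions of [BH08] and the
formulas of [Tra]. We need it at all complex algebraic points, and without duplicating
the vertices of $C$.

\st{Lemma 15} Let $\gamma\neq0$ and $t\neq1$ be algebraic, with
$(\gamma,t)\notin\{(1,-2),(-1,2)\}$. Fix a finite list of algebraic weights
$(\alpha,\beta,0)$. Let $G$ have weights $(1,\gamma,0)$ on a set $C$, and weights from
the list elsewhere. Then $Z(G;t)$ can be computed in polynomial time from values
$q(G';x,y)$ for graphs $G'$ whose vertex sets contain $C$. A path decomposition of $G-C$
of width $p$ yields one of $G'-C$ of width $O(p+1)$.

\pf A \emph{gadget} is a graph $H$, with all weights $(1,\gamma,0)$, together with a set
$T$ of \emph{terminals}. To substitute it for a vertex $a$, we replace $a$ by $H$ and join
all terminals to all neighbours of $a$. In (\ref{spin}), this replaces $f_a$ by the
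\emph{signature}
\[
f_H(z)=\int\delta\Bigl(z+\sum_{b\in T}z_b\Bigr)\prod_{b}f_b(z_b)\prod_{bb'}\psi(z_b,z_{b'}),
\]
where the integral and the products concern the vertices and edges of $H$. A single
terminal without loop has signature $\delta+\gamma$.

Let $\widehat f(z)=\int_{z'}f(z')\psi(z,z')$. By (\ref{ft}), this transform exchanges
$1$ and $\delta$ and fixes $\chi$. From gadgets with signatures $f$ and $g$ we get new
ones as follows.

\medskip

(U) Take their disjoint union and keep all terminals. The signature is the transform of
$\widehat f\,\widehat g$.

(P) Join all terminals of the first to all terminals of the second, and keep only those
of the first. The signature is $f\,\widehat g$.

(L) In the first gadget, toggle all entries of $T\times T$, including the diagonal. The
signature is $\chi f$.

\medskip

\noindent We only use gadgets built by these rules from single terminals. By the
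relations $\chi^2=1$, $\chi\delta=\delta$ and $\delta^2=t\delta$, their signatures have
the form $\alpha\delta+\beta+\beta'\chi$, where $\alpha,\beta,\beta'\in\mathbf Z[\gamma,t]$.
Such a gadget acts in $Z$ like a vertex without loop and with weights
$(\alpha,\beta,\beta')$. This is a polynomial identity in $t$ that holds on $\Gamma$,
hence everywhere. From now on $t$ has its given value, and signatures are formal
combinations of $\delta,1,\chi$.

Let $\Omega$ be the set of numbers $\omega$ such that a nonzero multiple of
$\delta+\omega$ is a signature. Then $\gamma\in\Omega\subseteq\mathbf Q(\gamma,t)$. We
call $\omega$ \emph{good} if $\omega(\omega+t)\neq0$ and, in case $t\neq0$, the number
$1+t\omega$ is neither zero nor a root of unity.

\medskip

\emph{Claim: $\Omega$ has a good element, unless $(\gamma,t)=(1,-1)$.}

If $t=0$, then $\gamma$ is good. Let $t\neq0$ and assume that no element is good. A number
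field has finitely many roots of unity, so $\Omega$ is finite.

Let $\omega\in\Omega$. Rule (U) applied to $r$ copies shows that
$((1+t\omega)^r-1)/t\in\Omega$ for all $r\geq1$. By finiteness, $|1+t\omega|\leq1$. As
$(1+t\omega)+(1-t\omega)=2$, it follows that $\omega$ and $-\omega$ are both in $\Omega$
only if $\omega=0$.

Assume that $\omega\notin\{0,1,-1\}$, and let $\zeta=(1-\omega)/(1+\omega)$. Then
$\zeta\notin\{0,-1\}$. Apply (L) to each of $r$ copies, then (U), then (L). The signature
is a nonzero multiple of $(1+\zeta^r)\delta+(1-\zeta^r)$. By finiteness, $\zeta$ is a root
of unity. Choosing $r$ with $\zeta^r=\zeta^{-1}$ gives $-\omega\in\Omega$, a
contradiction.

So $\gamma=\pm1$ and $\Omega\subseteq\{0,\gamma\}$. Rule (U) with two copies gives
$\gamma(2+t\gamma)\in\{0,\gamma\}$, that is, $t\gamma\in\{-2,-1\}$. Three of the four
resulting pairs $(\gamma,t)$ are excluded by hypothesis, and the last one is $(1,-1)$.
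This proves the claim.

\medskip

We now divide the vertices outside $C$ into a bounded number of classes according to
their weights. For a looped vertex, we always apply (L) to the gadget before substituting
it. As a function of the common weights of the $i$-th class, $Z$ is a homogeneous
polynomial whose degree $n_i$ is the size of the class.

\medskip

\emph{Case 1: some $\omega\in\Omega$ is good.} Fix a gadget $H$ for $\omega$, and let
$H_r$ be $H$ with $r$ copies of $H$ attached by (P). Up to a known nonzero factor, its
signature is
\[
(\delta+\omega)(1+\omega\delta)^r=\alpha_r\delta+\omega,\qquad
\alpha_{r+1}-\alpha_r=\omega(\omega+t)(1+t\omega)^r.
\]
The $\alpha_r$ are pairwise distinct. We substitute $H_{r_i}$ for the vertices of the
$i$-th class, for all choices $0\leq r_i\leq n_i$. Interpolation on this grid gives $Z$
for arbitrary weights $(\alpha,\beta,0)$ on each class.

\medskip

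\emph{Case 2: $(\gamma,t)=(1,-1)$.} Rule (U) applied to the signatures $\delta+1$ and
$\delta+\chi$ gives $\delta+2+\chi$. Then (L) gives $f=\delta+1+2\chi$, and
$\widehat f=f$. So (P) yields gadgets $H_r$ with signatures $f^r$, for $r\geq1$. The
linear bijection
\[
\alpha\delta+\beta+\beta'\chi\longmapsto(-\alpha+\beta+\beta',\ \beta+\beta',\ \beta-\beta')
\]
is multiplicative, and it maps $f^r$ to $(2^r,3^r,(-1)^r)$. In these coordinates, the
monomials of degree $n_i$ take at $f^r$ the values $(2^a3^b(-1)^c)^r$ with $a+b+c=n_i$.
The bases of these powers are nonzero and pairwise distinct. So the substitutions with
$1\leq r_i\leq\binom{n_i+2}{2}$ determine all coefficients of $Z$, through a tensor
product of Vandermonde systems.

\medskip

In both cases there are polynomially many graphs of polynomial size. All numbers lie in a
fixed number field and have polynomial length. The gadget $H_r$ has a bounded number of
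terminals, and deleting them leaves components of bounded size. In a path decomposition
of $G-C$, we replace each vertex by its terminals and insert these components one at a
time. The width is $O(p+1)$.\eop

\st{Proof of Theorem 10} Since $t\notin\Gamma$, Lemma 15 applies to the graph of
Proposition 14. Adding $C$ to all bags gives path decompositions of the required width.

A path decomposition of width $p$ yields a $(p+2)$-expression: each vertex of the current
bag has its own label, and one label is used for all forgotten vertices. If $t\neq-1$,
Lemma 3 replaces each graph $G$ by the loop-free graphs $G^\circ$ and $G^+$. These have
$(p+3)$-expressions, where a forgotten vertex gets one of two labels according as it is
looped in $G$ or not.\eop

\section{The easy points}

Bl\"aser and Hoffmann [BH08] studied the evaluation of $q$ at real algebraic points, for
graphs of unrestricted width. They left open the lines $t=0$, $t=-1$ and $t=\pm\sqrt2$.
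Whistler [Whi] recently settled the rational points with $t=0$. The previous section
gives the complete answer. Hardness refers to polynomial-time Turing reductions.

\st{Theorem 16} Let $x,y$ be complex algebraic numbers. Then $q(G;x,y)$ is computable in
polynomial time if $x=y$ or $(x,y)\in\{(2,-1),(0,-1)\}$. Otherwise it is \#P-hard. For
loop-free graphs the same holds, with the line $x+y=2$ added to the easy cases.

\pf If $x=y$, then $q(G)=x^n$. At the two special points, $(\gamma,t)$ is $(1,-2)$ or
$(-1,2)$. So $W$ is a plane, and the functions $\delta+\gamma$ and $\delta+\gamma\chi$
take only the values $\pm1$. Every function from $\F^2$ to $\F$ has degree at most $2$.
Hence (\ref{spin}) has the form $t^{-n}\sum_{z\in\F^{2n}}(-1)^{P(z)}$ with $P$ of degree
at most $2$. Such a sum is computed in polynomial time by putting $P$ in normal form.

Now let $(x,y)$ be any other point. We distinguish three cases.

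If $x=1$, then $y\neq1$, and for loop-free graphs $q$ is the independence polynomial at
$y-1$. Substituting a clique of size $r$ for each vertex gives its value at $r(y-1)$.
Interpolation yields the number of stable sets, which is \#P-hard [Val].

If $x\neq1$ and $t\notin\Gamma$, we apply Theorem 10.

If $x\neq1$ and $t\in\Gamma$, then $|t|\geq2$. For each integer $y_0\geq3$, evaluating
$q(G;2,y_0)$ on loop-free graphs is \#P-hard. Indeed, the value at $(y_0,y_0)$ of the
Tutte polynomial of a planar graph is \#P-hard [Ver], and it is the value at $(2,y_0)$ of
$q$ for a circle graph constructible in polynomial time ([ABS]; see [BH08], Section 4).
Loop-free graphs have even rank, so they satisfy
\begin{equation}\label{sym}
q(G;x,y)=q(G;2-x,y).
\end{equation}
Hence, for them, $q(G;2,1+|t|)$ is $Z(G;t)$ with all weights $(1,|t|/t,0)$. Lemma 15, with
$C=\varnothing$, reduces this value to $q$ at $(x,y)$.

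Finally, consider loop-free graphs. If $x+y=2$, then $q(G)=y^n$ by (\ref{sym}). The case
$x=1$ used no loops. In the other hard cases $t\neq-1$, and Lemma 3 removes the
loops.\eop

\noindent\textbf{Remark}\,: For loop-free graphs, a closed formula at $(2,-1)$ is due to
Balister, Bollob\'as, Cutler and Pebody [BBCP]. The points $(2,-1)$ and $(0,-1)$ must be
excepted from the hardness statements in the arXiv version of [BH08]. The list of easy
Tutte points used there omits $(-1,-1)$. This does not affect the values $y_0\geq3$ used
above.

\section{Conclusion}

For interlace polynomials, the information that must cross a separation with $k$ labels
has dimension $2^{k^2/2\pm O(k)}$, unless $v/u$ is the Gauss sum of a quadratic space over
GF(2). In that case it has dimension $2^{O(k)}$. The algorithms of Theorem 4 meet these
bounds.

Two questions remain. For rank-width, Theorem 4 gives the exponent $k^2$. Theorem 10 gives
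the conditional lower bound $k^2/2$, because a path decomposition of width $p$ yields a
rank decomposition of width at most $p+1$. We do not know the right constant. Also, our
lower bounds are proved for $q$, and hence for $B$, but not for the specialization $Q$. To
extend Theorem 10 to $Q$, one would need an analogue of Lemma 15 for the weights
$(1,1,1)$.

\section{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

[ABS] R. Arratia, B. Bollob\'as, G. Sorkin, The interlace polynomial of a graph,
J. Combin. Theory B \textbf{92} (2004) 199--233.

[ABS04b] R. Arratia, B. Bollob\'as, G. Sorkin, A two-variable interlace polynomial,
Combinatorica \textbf{24} (2004) 567--584.

[AvH] M. Aigner, H. van der Holst, Interlace polynomials, Linear Algebra Appl.
\textbf{377} (2004) 11--30.

[BBCP] P. Balister, B. Bollob\'as, J. Cutler, L. Pebody, The interlace polynomial of
graphs at $-1$, European J. Combin. \textbf{23} (2002) 761--767.

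[BH08] M. Bl\"aser, C. Hoffmann, On the complexity of the interlace polynomial,
STACS 2008, 97--108; arXiv:0707.4565.

[BH11] M. Bl\"aser, C. Hoffmann, Fast evaluation of interlace polynomials on graphs of
bounded treewidth, Algorithmica \textbf{61} (2011) 3--35; arXiv:0902.1693.

[BHKK] A. Bj\"orklund, T. Husfeldt, P. Kaski, M. Koivisto, Fourier meets M\"obius: fast
subset convolution, STOC 2007, 67--74.

[BKN] B. Bergougnoux, T. Korhonen, J. Nederlof, Tight lower bounds for problems
parameterized by rank-width, STACS 2023.

[Bou] A. Bouchet, Isotropic systems, European J. Combin. \textbf{8} (1987) 231--244.

[CDL+] M. Cygan, H. Dell, D. Lokshtanov, D. Marx, J. Nederlof, Y. Okamoto, R. Paturi,
S. Saurabh, M. Wahlstr\"om, On problems as hard as CNF-SAT, ACM Trans. Algorithms
\textbf{12} (2016), article 41.

[CK] B. Courcelle, M. Kant\'e, Graph operations characterizing rank-width, Discrete Appl.
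Math. \textbf{157} (2009) 627--640.

[CO] B. Courcelle, S. Olariu, Upper bounds to the clique width of graphs, Discrete Appl.
Math. \textbf{101} (2000) 77--114.

[Cou] B. Courcelle, A multivariate interlace polynomial, arXiv:cs/0702016 (we follow its
numbering). Journal version: Electron. J. Combin. \textbf{15} (2008) R69.

[GKM] B. Godlin, T. Kotek, J. Makowsky, Evaluations of graph polynomials, WG 2008,
183--194.

[MIT] MIT Hardness Group, J. Brunner, E. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li,
J. Lynch, ETH is dead, long live SH, arXiv:2611.02650.

[MN] I. Mannens, J. Nederlof, A fine-grained classification of the complexity of
evaluating the Tutte polynomial on integer points parameterized by treewidth and cutwidth,
arXiv:2307.01046.

[PW] S. Perles, O. Weinstein, Efficient algorithms for minrank and index coding for
low-treewidth graphs, arXiv:2612.09939.

[RP] C. Riera, M. Parker, One and two-variable interlace polynomials: a spectral
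interpretation, Coding and Cryptography (WCC 2005), Springer, 2006.

[RS] G. Regts, B. Sevenster, Graph parameters from symplectic group invariants,
arXiv:1602.02026.

[Sch] K.-U. Schmidt, Quadratic and symmetric bilinear forms over finite fields and their
association schemes, Algebraic Combinatorics \textbf{3} (2020) 161--189.

[Tra] L. Traldi, Weighted interlace polynomials, arXiv:0808.1888.

[Val] L. Valiant, The complexity of enumeration and reliability problems, SIAM J. Comput.
\textbf{8} (1979) 410--421.

[Ver] D. Vertigan, The computational complexity of Tutte invariants for planar graphs,
SIAM J. Comput. \textbf{35} (2005) 690--712.

[Whi] W. Whistler, Counting spanning quasi-trees of ribbon graphs: determinants and
\#P-completeness, arXiv:2607.19713.

\endgroup
\end{document}
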